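\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
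\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-real eigenvalues of the Klein-Gordon equation]{Weyl's law for the non-real eigenvalues of the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the exponentially growing modes of the Klein-Gordon equation in a static field. For every short-range electric potential $q$ on $\R^n$, their number is $c_ne^n\int|q|^n+o(e^n)$ as the charge $e$ tends to infinity, and we find the limiting distribution of the corresponding non-real eigenvalues. No smoothness, sign or symmetry of $q$ is needed. Singular potentials, magnetic fields and the semi-classical limit are also treated. For the Coulomb potential of an extended positive charge of arbitrary shape we obtain the exact number at every coupling; in this case the spectrum is real if and only if the problem is strongly damped.
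\end{abstract}

\maketitle

\section{Introduction}

A scalar field of mass $m>0$ and charge $e>0$, coupled to a static electric potential $q$ and a vector potential $A$ on $\R^n$, obeys the Klein-Gordon equation
\begin{equation}\label{eq:time}
 \big[(\ii\partial_t-eq)^2-(-\ii\nabla-eA)^2-m^2\big]\widetilde u=0 .
\end{equation}
Solutions of the form $\widetilde u=\ee^{-\ii\la t}u$ lead to the quadratic eigenvalue problem
\begin{equation}\label{eq:KG}
 T(\la)u:=\big(H_0-(\la-V)^2\big)u=0,\qquad H_0=(-\ii\nabla-eA)^2+m^2,\quad V=eq .
\end{equation}
Although $H_0$ and $V$ are self-adjoint, \eqref{eq:KG} may have non-real eigenvalues. They occur in conjugate pairs, and those in the upper half-plane $\C_+$ give solutions of \eqref{eq:time} that grow exponentially in time. We write $\mN$ for the number of eigenvalues in $\C_+$, counted with algebraic multiplicity.

For weak potentials, e.g.\ if $\|VH_0^{-1/2}\|<1$, the pencil $T$ is strongly damped and $\mN=0$. In this regime Koppen, Tretter and Winklmeier \cite{KTW}, extending work of Najman \cite{Naj}, proved that the ground states are simple if $A=0$. Schiff, Snyder and Weinberg \cite{SSW} discovered in 1940 that a deep square well does produce non-real eigenvalues, a phenomenon usually associated with the Klein paradox. For general strong potentials, the Pontryagin space theory of Langer, Najman and Tretter \cite{LNT} gives the upper bound
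\begin{equation}\label{eq:upper}
 \mN\le\kappa:=\text{number of non-positive eigenvalues of }H_0-V^2 .
\end{equation}
G\'erard \cite{Ger} developed the scattering theory in this situation, and R\"osler and Tretter \cite{RT} obtained enclosures for the eigenvalues and a convergent algorithm for them. These results do not say whether non-real eigenvalues are present. Instability index formulas (see \cite{Shk}, \cite{BJK}) express $\kappa-\mN$ through the real eigenvalues of non-positive energy, but leave the number of the latter open. To our knowledge, it was not known for any general class of potentials that $\mN>0$ for all large $e$.

In this paper we show that the bound \eqref{eq:upper} is asymptotically attained. Let $A=0$, and suppose that $|q(x)|\le C(1+|x|)^{-\rho}$ with $\rho>1$, or that $n\ge3$ and $q\in L^{(n+1)/2}\cap L^{2n}$. Then
\begin{equation}\label{eq:weyl}
 \mN=c_n\,e^n\int_{\R^n}|q|^n\,\rd x+o(e^n),\quad e\to\infty,\qquad c_n:=\frac{|\{|\xi|<1\}|}{(2\pi)^n}.
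\end{equation}
So every such $q\ne0$ makes \eqref{eq:time} unstable for all large charges. We also determine where the eigenvalues lie, and show that magnetic fields decaying at infinity do not change the result (Theorem \ref{thm:charge}, Corollary \ref{cor:short}). A companion law holds in the semi-classical limit (Theorem \ref{thm:semi}).

Our second result is exact. If $V=-v$, where $v$ is the Coulomb potential of an extended positive charge of any shape and strength, then
\begin{equation}\label{eq:exact}
 \mN=\text{number of negative eigenvalues of }-\Delta+2mv-v^2 ,
\end{equation}
and strong damping is necessary as well as sufficient for real spectrum (Theorem~\ref{thm:exact}, Corollary \ref{cor:coulomb}). The reason is that such potentials bind no antiparticles, in contrast to the square well of \cite{SSW}. For a cut-off Coulomb potential this difference was pointed out by Bawin and Lavine \cite{BL}; see also \cite{KR}.

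The proof of \eqref{eq:weyl} starts from Pontryagin's invariant subspace \cite{Pon}, which has dimension $\kappa$ and non-positive energy. Each eigenvalue on this subspace is non-real, or embedded in the continuous spectrum, or lies in $[-m,m]$. Behrndt, Katatbeh and Trunk \cite{BKT} counted the non-real eigenvalues of certain indefinite Sturm-Liouville operators by excluding real eigenvalues altogether. Here embedded eigenvalues can be excluded, but those in $[-m,m]$ cannot, and the task is to show that they are few. We construct a Hilbert norm on Pontryagin's subspace in which the linearised operator is almost self-adjoint in the Hilbert-Schmidt sense. This localises the invariant subspaces in phase space, and the sign of the energy then bounds their dimensions. Schur's triangular form enters as in the theory of nearly Hermitian matrices (see \cite{Kah}, \cite{BSC}). The calculus used for rough potentials is modelled on that of generalized locally Toeplitz sequences \cite{GSC}. The proof of \eqref{eq:exact} uses the multiplier $1/v$ from Lieb's bound on the ionization of molecules \cite{Lieb}.

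Section \ref{sec:pencil} contains the abstract setting and Section \ref{sec:calculus} the semi-classical calculus. The asymptotic laws are proved in Section \ref{sec:weyl} and the exact count in Section \ref{sec:exact}. Section \ref{sec:examples} applies them to concrete classes of potentials.

We use the following notation. The Schatten (quasi-)norms of an operator $X$ are $\|X\|_p$, and $\fn(s,X)$ is the number of its singular values greater than $s$. Recall Ky Fan's inequalities
\begin{equation}\label{eq:fan}
 \fn(s+s',X+Y)\le\fn(s,X)+\fn(s',Y),\qquad \fn(ss',XY)\le\fn(s,X)+\fn(s',Y).
\end{equation}
For self-adjoint $X$, the dimension of the spectral subspace for $[s,\infty)$ is written $\#\{X\ge s\}$, and similarly for other half-lines. Lebesgue measure is denoted by $|\cdot|$. Weak convergence of measures refers to bounded continuous test functions.

\section{The Klein-Gordon pencil and its non-positive subspaces}\label{sec:pencil}

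In this section $H_0\ge m^2>0$ and $V$ are self-adjoint operators in a Hilbert space~$\mH$. We put $\om:=H_0^{1/2}$, $S:=V\om^{-1}$, and always assume
\begin{itemize}
\item[(V1)] $\mD(\om)\subset\mD(V^2)$, and $V\om^{-1}$, $V^2\om^{-1}$ are compact.
\end{itemize}
Then $T(\la)=H_0-(\la-V)^2$ is defined on $\mD(H_0)$, and its form $\ft(\la)$ on $\mD(\om)$. As in \cite{KTW}, $\ft$ is called \emph{strongly damped} if the polynomial $\ft(\cdot)[u]$ has two distinct real zeros for every $u\neq0$. Some results also require the following condition, which is verified for concrete potentials in Section \ref{sec:examples}:
\begin{itemize}
\item[(V2)] $T$ has no eigenvalues in $\R\setminus[-m,m]$.
\end{itemize}

We linearise $T$ in $\mE:=\mD(\om)\oplus\mH$ by
\[
 M(u,w):=\big(w,\,(H_0-V^2)u+2Vw\big),\qquad \mD(M):=\mD(H_0)\oplus\mD(\om).
\]
The operator $M$ has the same spectrum and the same algebraic multiplicities as~$T$, and its eigenvectors are the pairs $(u,\la u)$ with $T(\la)u=0$. For $V=0$ it is self-adjoint in the norm $(\|\om u\|^2+\|w\|^2)^{1/2}$, and by (V1) the terms containing $V$ are relatively compact. Hence $\pm\ii\tau\in\rho(M)$ for large $\tau$, and the non-real spectrum consists of isolated eigenvalues of finite multiplicity.

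For $\psi=(u,w)\in\mE$ and $t\in\R$, the \emph{charge} and the \emph{energies} are
\[
 \fc[\psi]:=2\re(w-Vu,u),\qquad \fe_t[\psi]:=\|w-tu\|^2+\ft(t)[u]=\fe_0[\psi]-t\,\fc[\psi].
\]
A direct computation shows that $\fc[M\psi,\psi]=\fe_0[\psi]$ and that $\fe_0[M\psi,\psi]$ is real. Thus $M$ is symmetric for all these forms, and root vectors at $\la$ and $\la'$ are orthogonal for all of them unless $\la'=\overline\la$. For an eigenvector $\psi=(u,\la u)$ we have
\begin{equation}\label{eq:eigvec}
 \fc[\psi]=2\big((\re\la-V)u,u\big),\qquad \fe_t[\psi]=(\la-t)\,\fc[\psi].
\end{equation}
We set $\kappa(t):=\#\{T(t)\le0\}$ and $\kappa_-(t):=\#\{T(t)<0\}$. For $|t|<m$ these numbers are finite, and $\kappa(0)=\#\{S^*S\ge1\}$ by the Birman-Schwinger principle. The next proposition is essentially known (cf.\ \cite{LNT}); we need it without assuming that $T(t)$ is invertible.

\begin{proposition}\label{prop:pont}
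\begin{enumerate}
\item[i)] $\mN\le\kappa_-(t)$ for every $t\in\R$.
\item[ii)] For $|t|<m$ there is an $M$-invariant subspace $\mW(t)\subset\mD(M)$ of dimension $\kappa(t)$ on which $\fe_t\le0$. The eigenvalues of $M|_{\mW(t)}$ lie in $\C_+\cup\R$, and they include all eigenvalues of $\,T$ in $\C_+$ with their full multiplicities.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mL$ be the span of the root vectors of $M$ at points of $\C_+$. All forms $\fe_t$ vanish on $\mL$.

i) A non-zero element of $\mL$ has a non-zero first component, because $\fe_t[(0,w)]=\|w\|^2$. If $0\ne\psi=(u,w)\in\mL$, then $w-tu$ is the first component of $(M-t)\psi\in\mL\setminus\{0\}$. Hence $\ft(t)[u]=-\|w-tu\|^2<0$, which proves i).

ii) The isotropic subspace of $\fe_t$ is $\ker(M-t)$. The quotient of $\mE$ by it is a Pontryagin space with $\kappa_-(t)$ negative squares, in which $M$ induces a self-adjoint operator because $\pm\ii\tau\in\rho(M)$. By Pontryagin's theorem \cite{Pon}, the domain of this operator contains a non-positive invariant subspace of dimension $\kappa_-(t)$ on which the spectrum lies in $\C_+\cup\R$. Let $\mW(t)$ be its preimage in $\mE$. Since $\mL$ is $\fe_t$-orthogonal to $\mW(t)$, the space $\mL+\mW(t)$ is non-positive. But $\fe_t$ is positive definite on a subspace of codimension $\kappa(t)=\dim\mW(t)$. Therefore $\mL\subset\mW(t)$.
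\end{proof}

\section{A semi-classical calculus for rough potentials}\label{sec:calculus}

From now on $\mH=L^2(\R^n)$, $V$ is multiplication by a real function, and
\[
 H_0=\nabla_{\!A}^*\nabla_{\!A}+m_h^2,\qquad \nabla_{\!A}:=-\ii h\nabla-A,\qquad 0<h\le1,
\]
with $A\in L^2_{\rm loc}(\R^n,\R^n)$. We consider three situations:
\begin{itemize}
\item[(S1)] $m_h=hm$, $n\ge3$, and $V\in L^n\cap L^{2n}$;
\item[(S2)] $m_h=hm$, $n\le2$, $A=0$, and $|V(x)|\le C(1+|x|)^{-\rho}$ with $\rho>1$;
\item[(S3)] $m_h=m$, and $V$ is bounded and tends to $0$ at infinity.
\end{itemize}
The first two arise from \eqref{eq:KG} on dividing by $e^2$ and putting $h=1/e$. The third is the semi-classical limit. Section \ref{sec:pencil} is applied with $m_h$ in place of $m$, and the dependence of operators on $h$ is mostly suppressed. On phase space we use the function
\[
 y=y(\xi):=(|\xi|^2+\mu^2)^{1/2},\qquad \mu:=\lim_{h\to0}m_h .
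\]

\begin{lemma}\label{lem:heat}
Let $f\in L^2\cap L^\infty$, $\varphi\in C_c([0,\infty))$ and $r>0$. Then
\begin{enumerate}
\item[i)] $\|f\,1_{[0,r]}(\om)\|_2^2\le C(r/h)^n\|f\|_{L^2}^2$;
\item[ii)] $(2\pi h)^n\|f\varphi(\om)\|_2^2\to\iint|f(x)\varphi(y)|^2\,\rd x\,\rd\xi$ as $h\to0$;
\item[iii)] $h^n\|[f,\varphi(\om)]\|_2^2\to0$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the diamagnetic inequality (see \cite{AHS}), the kernel of $\ee^{-tH_0}$ is bounded in modulus by that of $\ee^{t(h^2\Delta-m_h^2)}$. Hence
\begin{equation}\label{eq:dia}
 (2\pi h)^n\|f\ee^{-tH_0}\|_2^2\le\|f\|_{L^2}^2\int\ee^{-2t(|\xi|^2+m_h^2)}\,\rd\xi .
\end{equation}
The choice $t=r^{-2}$ gives i). The choice $t=1$ gives $h^{n/2}\|f\varphi(\om)\|_2\le C\|f\|_{L^2}\sup|\ee^{y^2}\varphi(y)|$. By the Stone-Weierstrass theorem and linearity, it therefore suffices to prove ii) and iii) for real $f\in C_c^\infty$ and $\varphi(y)=\ee^{-ty^2}$, $t>0$. For these the kernel bound gives $\|[f,\varphi(\om)]\|_2^2=O(h^{2-n})$, and \eqref{eq:dia} gives the upper bound in ii).

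For the lower bound take $g\in C_c^\infty$ with $\|g\|_{L^2}=1$, and let $G_{x,\xi}(x'):=f(x')h^{-n/4}\ee^{\ii\xi\cdot x'/h}g((x'-x)/\sqrt h)$. Then
\[
 (2\pi h)^n\|f\ee^{-tH_0}\|_2^2=\iint\big(\ee^{-2tH_0}G_{x,\xi},G_{x,\xi}\big)\,\rd x\,\rd\xi .
\]
At every Lebesgue point $x$ of $A$ and $|A|^2$ we have $\|G_{x,\xi}\|^2\to f(x)^2$ and $\|\om G_{x,\xi}\|^2\to f(x)^2(|\xi-A(x)|^2+\mu^2)$. Jensen's inequality, Fatou's lemma and a shift of $\xi$ complete the proof.
\end{proof}

For a family $X=(X_h)$ of bounded operators between Hilbert spaces, which may depend on $h$, put
\[
 d(X):=\inf\Big\{\eps>0:\ \limsup_{h\to0}h^n\fn(\eps,X_h)\le\eps\Big\}.
\]
By \eqref{eq:fan}, $d$ is subadditive. We call $X$ \emph{negligible} if $d(X)=0$, and write $X\approx Y$ if $X-Y$ is negligible. The product of a negligible and a uniformly bounded family is negligible. If $\|X_h\|_2^2=o(h^{-n})$, then $X$ is negligible. The converse holds if $X$ is uniformly bounded and has rank $O(h^{-n})$.

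\begin{definition}
An \emph{elementary symbol} is a finite sum $b=\sum_jf_j(x)\varphi_j(y)$, where $f_j\in L^\infty$ has compact support and $\varphi_j\in C_c([0,\infty))$. We put $\Op(b):=\sum_jf_j\varphi_j(\om)$. A family $X$ \emph{has the symbol} $a=a(x,\xi)$, written $X\sim a$, if there are elementary symbols $b_k$ such that $b_k\to a$ in measure on $\R^{2n}$ and $d(X-\Op(b_k))\to0$.
\end{definition}

\begin{proposition}\label{prop:calc}
Let $X\sim a$ and $X'\sim a'$.
\begin{enumerate}
\item[i)] $X+X'\sim a+a'$, $XX'\sim aa'$ and $X^*\sim\overline a$.
\item[ii)] If $X$ is self-adjoint, $a$ is real and $s>0$, then $|\{a\ge s\}|<\infty$ and
\[
 |\{a>s\}|\le\liminf_{h\to0}(2\pi h)^n\#\{X\ge s\}\le\limsup_{h\to0}(2\pi h)^n\#\{X\ge s\}\le|\{a\ge s\}| .
\]
\item[iii)] If $a=a'$, then $X\approx X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) For elementary symbols, Lemma \ref{lem:heat} iii) shows that $\Op(b)\Op(b')-\Op(bb')$ and $\Op(b)^*-\Op(\overline b)$ have Hilbert-Schmidt norm $o(h^{-n/2})$. Since each $\Op(b)$ is uniformly bounded, every family $X$ with a symbol satisfies $\limsup_hh^n\fn(s,X)\to0$ as $s\to\infty$. By \eqref{eq:fan}, $d(R_k)\to0$ then implies $d(R_kX)\to0$ and $d(XR_k)\to0$. The same argument applies to convergence in measure of the symbols, and i) follows.

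ii) Let $b$ be real and elementary, and $E:=\re\Op(b)$. For $k\ge2$ we have $\|E^{k-1}-\Op(b^{k-1})\|_2=o(h^{-n/2})$. Polarising Lemma \ref{lem:heat} ii), we obtain $(2\pi h)^n\tr E^k\to\iint b^k$. By the Weierstrass theorem, $(2\pi h)^n\tr F(E)\to\iint F(b)$ for every continuous $F$ vanishing near $0$. This proves ii) for $E$.

In general, given $\eps\in(0,s/2)$, choose $b$ with $d(X-E)<\eps$ and $|\{|a-b|>\eps\}|<\eps$. By the min-max principle,
\[
 \#\{E\ge s+\eps\}-\fn(\eps,X-E)\le\#\{X\ge s\}\le\#\{E\ge s-\eps\}+\fn(\eps,X-E).
\]
Now let $h\to0$ and then $\eps\to0$.

iii) Apply ii) to $(X-X')^*(X-X')\sim0$.
\end{proof}

To find the symbol of $S$ we use two known estimates. In case (S1), the Cwikel-Lieb-Rozenblum bound with magnetic field (see \cite{AHS}) states that
\begin{equation}\label{eq:CLR}
 \fn(s,F\om^{-1})\le C(hs)^{-n}\|F\|_{L^n}^n .
\end{equation}
In case (S2), fix $p\in(n/\rho,n)$ and put $\|F\|_{(p)}^p:=\sum_Q\|F\|_{L^2(Q)}^p$, where $Q$ runs over the unit lattice cubes. Then $\|V\|_{(p)}<\infty$. The Birman-Solomyak estimate $\|F(x)G(-\ii\nabla)\|_p\le C\|F\|_{(p)}\|G\|_{(p)}$, valid for $0<p<2$ (see \cite[Thm.\ 11.1]{BiS}), yields
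\begin{equation}\label{eq:BS}
 \|F\om^{-1}1_{[0,r]}(\om)\|_p^p\le Cr^{n-p}h^{-n}\|F\|_{(p)}^p,\qquad h\le r .
\end{equation}

\begin{proposition}\label{prop:S}
In each of the cases {\rm (S1)--(S3)}, condition {\rm (V1)} holds, and
\begin{enumerate}
\item[i)] $S\sim V/y$;
\item[ii)] there are real functions $U=U_h\in C_c^\infty$ such that, with
\[
 \chi:=\big((V-U)^2+h|\nabla U|\big)^{1/2},
\]
the family $\chi\om^{-1}$ is negligible. Moreover, $\|\chi^2\|_{L^n}\to0$ in case {\rm (S1)}, and $\chi$ is uniformly bounded in the other cases.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (V1) follows from \eqref{eq:CLR} in case (S1), and from Lemma \ref{lem:heat} i) otherwise. Call a sequence of functions $F_k$ \emph{null} if
\begin{itemize}
\item[--] in case (S1), it tends to $0$ in $L^n\cap L^{2n}$;
\item[--] in case (S2), it is uniformly bounded and $\|F_k\|_{(p)}\to0$;
\item[--] in case (S3), it is uniformly bounded and tends to $0$ in measure.
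\end{itemize}
For a null sequence, $F_k/y\to0$ in measure on $\R^{2n}$, and for every $s>0$
\begin{equation}\label{eq:null}
 \sup_{0<h\le1}h^n\fn(s,F_k\om^{-1})\to0,\qquad k\to\infty .
\end{equation}
In case (S1) this follows from \eqref{eq:CLR}. Otherwise choose $r\ge1$ with $\|F_k\|_{L^\infty}\le rs/2$, so that the part $\om>r$ has norm at most $s/2$. For the part $\om\le r$ use \eqref{eq:BS} in case (S2). In case (S3), discard the set where $|F_k|\le sm/4$, which contributes norm at most $s/4$. What remains of $F_k$ tends to $0$ in $L^2$, and Lemma \ref{lem:heat} i) applies.

By truncation and mollification we find real $U_k\in C_c^\infty$ such that $V-U_k$ is null. If $k=k(h)\to\infty$ slowly enough, then $(h|\nabla U_{k(h)}|)^{1/2}$ is null as $h\to0$, and ii) follows from \eqref{eq:null}.

By \eqref{eq:null} again, it suffices to prove i) with $F\in C_c^\infty$ in place of $V$. Take $\varphi_k\in C_c((0,\infty))$ with $1_{[1/k,k]}\le\varphi_k\le1$. The elementary symbols $F\varphi_k(y)/y$ tend to $F/y$ in measure, and $\|F\om^{-1}1_{(k,\infty)}(\om)\|\le\|F\|_{L^\infty}/k$. It remains to see that $d\big(F\om^{-1}1_{[0,1/k]}(\om)\big)\to0$. In case (S1), Lemma \ref{lem:heat} i) applied to dyadic intervals bounds the squared Hilbert-Schmidt norm by $Ck^{2-n}h^{-n}$. In case (S2) we use \eqref{eq:BS} with $r=1/k$. In case (S3) the operator vanishes for large $k$.
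\end{proof}

\section{Distribution of the non-real eigenvalues}\label{sec:weyl}

In this section we assume one of (S1)--(S3). Let $\mW:=\mW(0)$ and $\kappa:=\kappa(0)$, and let $\la_1,\dots,\la_\kappa$ be the eigenvalues of $M|_\mW$. Their limiting distribution will be the measure on $\R$ given by
\begin{equation}\label{eq:nu}
 \nu(I):=(2\pi)^{-n}\sum_\pm\big|\{(x,\xi):\ \mp V(x)\ge y,\ \ V(x)\pm y\in I\}\big| .
\end{equation}
It counts classical particles of negative frequency $V+y$ and antiparticles of positive frequency $V-y$. For fixed $x$ the level sets of $y$ are spheres, so $\nu$ has no atoms and $\{|V|=y\}$ is a null set. Since $S^*S\sim V^2/y^2$, Proposition \ref{prop:calc} ii) gives
\begin{equation}\label{eq:kappa}
 h^n\kappa\to(2\pi)^{-n}|\{y\le|V|\}|=\nu(\R)<\infty .
\end{equation}

With $U$ and $\chi$ from Proposition \ref{prop:S}, we make $\mW$ a Hilbert space by
\[
 \|\psi\|_*^2:=\|\om u\|^2+\|w-Uu\|^2+\|\chi u\|^2,\qquad\psi=(u,w).
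\]
Let $\Phi\psi:=u$. Then $\om\Phi$ and $\chi\Phi$ are contractions, and $\chi\Phi=(\chi\om^{-1})\om\Phi$ is negligible. For a closed set $I\subset\R$, let $\mW_I$ be the sum of the root subspaces of $M|_\mW$ at the eigenvalues with $\re\la_j\in I$, and let $M_I:=M|_{\mW_I}$.

\begin{lemma}\label{lem:schur}
There are self-adjoint operators $\Lambda$ in $\mW_I$ with $\sigma(\Lambda)\subset I$ and $M_I\approx\Lambda$. Moreover, $\sum_j(\im\la_j)^2=o(h^{-n})$.
\end{lemma}

\begin{proof}
Let $\psi=(u,w)\in\mW$ and $w_1:=w-Uu$. The vector $M\psi=(w,w')$ satisfies
\[
 w=w_1+Uu,\qquad w'-Uw=H_0u+(2V-U)w_1-(V-U)^2u .
\]
We insert this into $(M\psi,\psi)_*=(w,H_0u)+(w'-Uw,w_1)+(w,\chi^2u)$. The terms $(w_1,H_0u)+(H_0u,w_1)$, $((2V-U)w_1,w_1)$ and $(Uu,\chi^2u)$ are real. Hence
\[
 \im(M\psi,\psi)_*=\im\Big\{\big(-\ii h(\nabla U)u,\nabla_{\!A}u\big)-\big((V-U)^2u,w_1\big)+(w_1,\chi^2u)\Big\},
\]
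and so $|\im(M\psi,\psi)_*|\le3\|\chi^2u\|\,\|\psi\|_*$. Summing the squares over an orthonormal eigenbasis of $\im M_I$, we get $\|\im M_I\|_2\le3\|\chi^2\Phi\|_2$.

We claim that $\|\chi^2\Phi\|_2^2=o(h^{-n})$. The rank of $\chi^2\Phi$ is at most $\kappa=O(h^{-n})$. In case (S1), \eqref{eq:CLR} therefore gives
\[
 \|\chi^2\Phi\|_2^2\le Ch^{-2}\|\chi^2\|_{L^n}^2\sum_{j\le\kappa}j^{-2/n}\le Ch^{-n}\|\chi^2\|_{L^n}^2=o(h^{-n}).
\]
In the other cases $\chi^2\Phi=\chi\cdot\chi\Phi$ is uniformly bounded and negligible, and the claim follows as well.

By Schur's theorem, $M_I=\Lambda+\ii\Lambda'+R$ in some orthonormal basis, where $R$ is strictly upper triangular and $\Lambda$, $\Lambda'$ are diagonal with entries $\re\la_j$, $\im\la_j$. Then
\[
 \|\Lambda'\|_2^2+\tfrac12\|R\|_2^2=\|\im M_I\|_2^2=o(h^{-n}).
\]
This proves the first assertion and, with $I=\R$, the second.
\end{proof}

Next we separate particles from antiparticles. For $\psi=(u,w)\in\mW$ put
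\[
 f:=\om u,\qquad g:=w-Vu,\qquad z_\pm:=B_\pm\psi:=f\pm g .
\]
Since $|V-U|\le\chi$, we have
\begin{equation}\label{eq:B}
 \|z_\pm\|\le\sqrt3\,\|\psi\|_*,\qquad \|\psi\|_*\le\|z_+\|+\|z_-\|+2\|\chi u\| .
\end{equation}
Let $S_r:=(S+S^*)/2$ and $S_a:=(S-S^*)/2$. By Propositions \ref{prop:calc} and \ref{prop:S}, $S_r\sim V/y$ and $S_a$ is negligible. The definitions of $\fe_0$ and $M$ give $\fe_0[\psi]=\|f\|^2+\|g\|^2+2\re(Sf,g)$ and $\om^{-1}B_\pm M\psi=g+Sf\pm(f+S^*g)$. In terms of $z_\pm$ these identities read
\begin{align}
 2\fe_0[\psi]&=\sum_\pm\big((1\pm S_r)z_\pm,z_\pm\big)+4\re(S_af,g),\label{eq:energy}\\
 \om^{-1}B_\pm M\psi&=(S_r\pm1)z_\pm+S_az_\mp .\label{eq:motion}
\end{align}

\begin{lemma}\label{lem:local}
For each sign there are elementary symbols $b_k^\pm\ge0$, $k\in\N$, such that
\begin{enumerate}
\item[i)] $\Op(b_k^\pm)B_\pm|_{\mW_I}$ is negligible for every $k$;
\item[ii)] if $V(x)\pm y(\xi)\notin I$, then $b_k^\pm(x,\xi)>0$ for some $k$.
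\end{enumerate}
\end{lemma}

\begin{proof}
Take rational numbers $v_0$, $y_0$, $\eps>0$, $r>0$ such that $c:=v_0\pm y_0$ satisfies $\dist(c,I)\ge4\eps$. Let
\[
 \Omega:=\{x:|x|\le r,\ |V(x)-v_0|\le\eps\},\quad\varphi(y):=(\eps-|y-y_0|)_+,\quad b:=1_\Omega(x)\varphi(y).
\]
Since $I$ is closed, these countably many symbols satisfy ii). To prove i), put $P:=\Op(b)$ and $Y:=PB_\pm|_{\mW_I}$. Applying the uniformly bounded family $\Op(yb)$ to \eqref{eq:motion} and using Lemma \ref{lem:schur}, we obtain
\[
 Y\Lambda\approx YM_I\approx\Op(yb)(S_r\pm1)B_\pm|_{\mW_I}.
\]
The family $\Op(yb)(S_r\pm1)$ has the symbol $(V\pm y)b$. By Lemma \ref{lem:heat} iii), so does $(c+D)P$, where
\[
 D:=(V-v_0)1_\Omega\pm(\om-y_0)1_{[y_0-\eps,\,y_0+\eps]}(\om),\qquad\|D\|\le2\eps .
\]
Hence $Y(\Lambda-c)\approx DY$ by Proposition \ref{prop:calc} iii). As $\|(\Lambda-c)^{-1}\|\le1/(4\eps)$, the family $R:=Y-DY(\Lambda-c)^{-1}$ is negligible. It is uniformly bounded and has rank $O(h^{-n})$, so $\|R\|_2^2=o(h^{-n})$. Finally, $\|Y\|_2\le\frac12\|Y\|_2+\|R\|_2$.
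\end{proof}

\begin{theorem}\label{thm:dist}
In each of the cases {\rm (S1)--(S3)}, the measures $h^n\sum_{j=1}^\kappa\delta_{\la_j}$ converge weakly on $\C$ to $\nu$ as $h\to0$.
\end{theorem}

\begin{proof}
By the last assertion of Lemma \ref{lem:schur} we may replace $\la_j$ by $\re\la_j$. The total masses converge by \eqref{eq:kappa}. By the portmanteau theorem, it is therefore enough to show that
\begin{equation}\label{eq:goal}
 \limsup_{h\to0}h^n\dim\mW_I\le\nu(I)\qquad\text{for every closed }I\subset\R .
\end{equation}
Fix $\eps\in(0,1)$ and $L\in\N$, and put $Q_\pm:=L\sum_{k\le L}\Op(b_k^\pm)^*\Op(b_k^\pm)$. On $\mW_I$ the families $Q_\pm B_\pm$, $S_a\om\Phi$ and $\chi\Phi$ are negligible. Given $\delta\in(0,\frac14)$, they all have norm at most $\delta$ on a subspace $\mW'\subset\mW_I$ of codimension $o(h^{-n})$. By \eqref{eq:B}, $\|\psi\|_*\le2(\|z_+\|+\|z_-\|)$ on $\mW'$, so $\psi\mapsto(z_+,z_-)$ is injective there.

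Now we use that $\fe_0\le0$ on $\mW$. If $\delta$ is small enough in terms of $\eps$, then \eqref{eq:energy} yields
\[
 \sum_\pm\big((1\pm S_r+Q_\pm)z_\pm,z_\pm\big)\le\eps\big(\|z_+\|^2+\|z_-\|^2\big),\qquad\psi\in\mW' .
\]
By the min-max principle, $\dim\mW'\le\sum_\pm\#\{\mp S_r-Q_\pm\ge1-\eps\}$. Proposition \ref{prop:calc} then gives
\[
 \limsup_{h\to0}(2\pi h)^n\dim\mW_I\le\sum_\pm\Big|\Big\{\mp V/y-L\sum_{k\le L}(b_k^\pm)^2\ge1-\eps\Big\}\Big| .
\]
The sets on the right have finite measure and decrease with $L$. By Lemma \ref{lem:local} ii), their intersection over $L$ is contained in $\{\mp V\ge(1-\eps)y,\ V\pm y\in I\}$. Letting $L\to\infty$ and then $\eps\to0$, we obtain \eqref{eq:goal}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:charge}
Let $n\ge3$, $A\in L^2_{\rm loc}$ and $q\in L^n\cap L^{2n}$, or let $n\le2$, $A=0$ and $|q(x)|\le C(1+|x|)^{-\rho}$ with $\rho>1$. Suppose that \eqref{eq:KG} satisfies {\rm (V2)} for all large $e$. Then
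\[
 \lim_{e\to\infty}e^{-n}\mN=c_n\int_{\R^n}|q|^n\,\rd x .
\]
More precisely, if $\la$ runs over the eigenvalues of \eqref{eq:KG} in $\C_+$, then $e^{-n}\sum_\la\delta_{\la/e}$ converges weakly to the atomless measure $\nu$ on $\R$ with
\[
 \nu\big((t,\infty)\big)=c_n\int(q-t)_+^n\,\rd x,\qquad\nu\big((-\infty,-t)\big)=c_n\int(-q-t)_+^n\,\rd x,\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
With $h=1/e$, the numbers $\la/e$ are the eigenvalues in $\C_+$ of the pencil in (S1) or (S2) with $V=q$. By Proposition \ref{prop:pont} ii), they are exactly the non-real $\la_j$. By (V2), the real $\la_j$ lie in $[-hm,hm]$. Since $\nu(\{0\})=0$, Theorem \ref{thm:dist} shows that there are only $o(h^{-n})$ of them. The formulas for $\nu$ follow from \eqref{eq:nu} with $y=|\xi|$.
\end{proof}

\begin{theorem}\label{thm:semi}
Assume {\rm (S3)}, and {\rm (V2)} for all small $h$. If $\la$ runs over the eigenvalues in $\C_+$ with $|\re\la|>m$, then $h^n\sum_\la\delta_\la$ converges weakly to the restriction of $\nu$ to $\R\setminus[-m,m]$. Hence
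\begin{equation}\label{eq:semi}
 \liminf_{h\to0}h^n\mN\ge c_n\int_{\R^n}\big(V^2-2m|V|\big)_+^{n/2}\,\rd x .
\end{equation}
If $\,V$ does not change sign, then $h^n\mN$ converges to the right-hand side.
\end{theorem}

\begin{proof}
By (V2), every $\la_j$ with $|\re\la_j|>m$ is non-real. The first claim thus follows from Theorem \ref{thm:dist} and $\nu(\{\pm m\})=0$. The right-hand side of \eqref{eq:semi} equals $\nu(\R\setminus[-m,m])$.

For the last claim we may assume $V\le0$. For $-m<t<0$ put $F_t:=(V^2-2tV)_+^{1/2}$, so that $T(t)\ge\nabla_{\!A}^*\nabla_{\!A}+(m^2-t^2)-F_t^2$. We apply Proposition~\ref{prop:pont}~i), and then \eqref{eq:kappa} with mass $(m^2-t^2)^{1/2}$ and potential $F_t$. This gives $\limsup h^n\mN\le c_n\int F_t^n\,\rd x$. Now let $t\downarrow-m$.
\end{proof}

\begin{remark}
If $V\le0$ and $\|V\|_{L^\infty}\le2m$, then $T(-m)\ge0$, and so $\mN=0$ for all $h$. Thus, for potentials of one sign, $2m$ is the exact semi-classical threshold of instability. In particular, the constant $2$ in the criterion $\|VH_0^{-1/2}\|<2$ of \cite[Thm.\ 4.3]{KTW} cannot be increased. If $V$ changes sign, Theorem \ref{thm:semi} leaves open how many non-real eigenvalues have $|\re\la|\le m$. Our method gives no lower bounds for the imaginary parts, and we do not know whether $L^{2n}$ can be omitted in (S1).
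\end{remark}

\section{The exact number for superharmonic potentials}\label{sec:exact}

In this section $h=1$, $H_0=\nabla_{\!A}^*\nabla_{\!A}+m^2$ with $A\in L^2_{\rm loc}$, and we assume
\begin{itemize}
\item[(V3)] $V=-v$, where $v>0$ is Lipschitz continuous, superharmonic, and tends to $0$ at infinity.
\end{itemize}
Then (V1) holds by Proposition \ref{prop:S}. No restriction is placed on the size of $v$.

\begin{lemma}\label{lem:charge}
If $\,T(\la)u=0$, $u\neq0$, and $\re(\la^2)\le m^2$, then $\fc[(u,\la u)]\ge(vu,u)>0$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $\phi:=u/(v+\eps)\in\mD(\om)$. As in \cite{Lieb},
\[
 \re(\nabla_{\!A}u,\nabla_{\!A}\phi)=\int(v+\eps)|\nabla_{\!A}\phi|^2\,\rd x+\frac12\int\nabla v\cdot\nabla|\phi|^2\,\rd x\ge0 .
\]
The last integral is non-negative because $-\Delta v\ge0$, $\nabla v\in L^\infty$ and $0\le|\phi|^2\in W^{1,1}$. The real part of the equation $(T(\la)u,\phi)=0$ now gives
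\[
 0\le\int\frac{\re\big((\la+v)^2\big)-m^2}{v+\eps}\,|u|^2\,\rd x\le\int\frac{v}{v+\eps}\,(2\re\la+v)\,|u|^2\,\rd x .
\]
Letting $\eps\to0$, we find $((2\re\la+v)u,u)\ge0$. By \eqref{eq:eigvec} this is the claim.
\end{proof}

\begin{theorem}\label{thm:exact}
Assume {\rm (V2)} and {\rm (V3)}.
\begin{enumerate}
\item[i)] All real eigenvalues of $\,T$ are semi-simple, and their eigenvectors have positive charge. All non-real eigenvalues satisfy $\re\la<-(m^2+(\im\la)^2)^{1/2}$.
\item[ii)] $\mN$ equals the number of negative eigenvalues of
\[
 T(-m)=\nabla_{\!A}^*\nabla_{\!A}+2mv-v^2 .
\]
\item[iii)] The spectrum of $\,T$ is real if and only if $\,T(-m)\ge0$, and this holds if and only if $\,\ft$ is strongly damped.
\end{enumerate}
\end{theorem}

\begin{proof}
i) By (V2) and Lemma \ref{lem:charge}, every eigenvector $\psi$ at a real eigenvalue $\la$ has $\fc[\psi]>0$. If $\psi=(M-\la)\psi_1$, we would get $\fc[\psi]=\fc[\psi_1,(M-\la)\psi]=0$. So $\la$ is semi-simple. For non-real $\la$ we have $\fc[\psi]=0$. Hence $\re(\la^2)>m^2$ by Lemma~\ref{lem:charge}, and $\re\la<0$ by \eqref{eq:eigvec}.

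ii) By Proposition \ref{prop:pont} i), only $\mN\ge\kappa_-(-m)$ has to be shown. By i) and \eqref{eq:eigvec}, the eigenvectors of $M$ at the points of $[-m,0]$ span an $\fe_0$-non-positive subspace, whose dimension is at most $\kappa(0)$. Thus $\mM_0:=\ker T(-m)$ is finite-dimensional. Moreover, if $t=-m+s$ with $s>0$ small, then $(-m,t]$ contains no eigenvalue.

Let $\la$ be a real eigenvalue of $M|_{\mW(t)}$ with eigenvector $\psi$. Then $(\la-t)\fc[\psi]=\fe_t[\psi]\le0$, so $\la\le t$, and therefore $\la=-m$. As this eigenvalue is semi-simple, Proposition \ref{prop:pont} ii) gives
\begin{equation}\label{eq:index}
 \kappa(t)\le\mN+\dim\mM_0 .
\end{equation}

The negative spectrum of $T(-m)$ is discrete. Let $\mM_1$ be the span of finitely many eigenvectors of $T(-m)$ with negative eigenvalues. We have $T(t)=T(-m)-2s(v-m)-s^2$, and the form of $v-m$ is positive definite on $\mM_0$ by Lemma \ref{lem:charge}. So there are $c,C>0$, independent of $s$, such that for $u=u_1+u_0\in\mM_1\oplus\mM_0$
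\[
 \ft(t)[u]\le-c\|u_1\|^2-cs\|u_0\|^2+Cs\|u_1\|\big(\|u_1\|+\|u_0\|\big).
\]
For small $s$ the right-hand side is negative unless $u=0$. Hence $\kappa(t)\ge\dim\mM_1+\dim\mM_0$, and \eqref{eq:index} yields $\mN\ge\dim\mM_1$.

iii) The first equivalence follows from ii). Strong damping excludes non-real eigenvalues, because $T(\la)u=0$ implies $\ft(\la)[u]=0$. Conversely, let $T(-m)\ge0$ and $u\ne0$. If $\ft(-m)[u]>0$, then the concave polynomial $\ft(\cdot)[u]$ has two distinct real zeros. If $\ft(-m)[u]=0$, then $u\in\mM_0$, and the derivative $-2((v-m)u,u)$ at $-m$ is non-zero by Lemma \ref{lem:charge}. Again there are two distinct real zeros.
\end{proof}

\section{Examples}\label{sec:examples}

In this last section we verify (V2) for standard classes of fields and so obtain unconditional statements.

\begin{lemma}\label{lem:embedded}
Condition {\rm (V2)} holds, for all values of the parameters, in each of the following cases:
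\begin{enumerate}
\item[i)] $n\ge3$, $A=0$ and $V\in L^{(n+1)/2}\cap L^{2n}$;
\item[ii)] $V=V_1+V_2$ is bounded, $V_2\in C^1$, and $|x|V_1$, $V_2$, $x\cdot\nabla V_2$ tend to $0$ at infinity; and either $A=0$, or $n\ge2$ and the magnetic field $\rd A$ is bounded and $o(|x|^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real eigenvalue $\la$ with $|\la|>m$ gives the positive eigenvalue $\la^2-m^2$ of the Schr\"odinger operator with potential $2\la V-V^2$. In case i) this potential lies in $L^{(n+1)/2}$, and positive eigenvalues are excluded by the theorem of Koch and Tataru \cite{KT}; cf.\ \cite{Ger}. In case ii) it admits a splitting of the same kind as $V$. For such potentials positive eigenvalues are excluded by the Kato-Agmon-Simon theorem \cite[Sect.\ XIII.13]{RS} and by its magnetic version \cite[Thm.\ 1.3]{AHK}.
\end{proof}

Thus Theorem \ref{thm:semi} applies to all fields in Lemma \ref{lem:embedded} ii), including long-range ones. Theorem \ref{thm:charge} gives the following.

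\begin{corollary}[Short-range and singular potentials]\label{cor:short}
The conclusions of Theorem \ref{thm:charge} hold
\begin{enumerate}
\item[i)] for $n\ge1$ and $A=0$, if $|q(x)|\le C(1+|x|)^{-\rho}$ with $\rho>1$;
\item[ii)] for $n\ge3$ and the same $q$, if $\rd A$ is bounded and $o(|x|^{-1})$;
\item[iii)] for $n\ge3$ and $A=0$, if $q\in L^{(n+1)/2}\cap L^{2n}$.
\end{enumerate}
In each case, unless $q=0$, the spectrum of \eqref{eq:KG} is real only for a bounded set of charges~$e$.
\end{corollary}

\begin{example}[Square well]
Let $A=0$ and $q=-1_{\{|x|<a\}}$. For $n=3$, the case considered in \cite{SSW}, we obtain $\mN=\frac{2}{9\pi}(ae)^3+o(e^3)$. For $n=1$ we obtain $\mN=\frac2\pi ae+o(e)$, and the numbers $\la/e$ become uniformly distributed on $(-1,0)$.
\end{example}

The Coulomb potential in $\R^3$ just fails to lie in $L^3$ at infinity, and a logarithm appears in the count.

\begin{corollary}[Extended nuclei]\label{cor:coulomb}
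Let $n=3$, $A=0$ and $V=-\gamma v$ with $\gamma>0$. Here $v=\varrho*|x|^{-1}$, where $\varrho$ is a compactly supported probability measure such that $\nabla v$ is bounded. Then Theorem \ref{thm:exact} applies for every $\gamma$, and $\mN$ is a non-decreasing function of $\gamma$. There is a $\gamma_c\in(0,\infty)$ such that the spectrum is real exactly for $\gamma\le\gamma_c$. Moreover,
\[
 \mN=\frac{2}{3\pi}\,\gamma^3\log\gamma\,\big(1+o(1)\big),\qquad\gamma\to\infty .
\]
\end{corollary}

\begin{proof}
Condition (V3) is clear, and (V2) follows from Lemma \ref{lem:embedded} ii) because $v=|x|^{-1}+O(|x|^{-2})$. The operator $\gamma^{-2}T(-m)=-\gamma^{-2}\Delta+2m\gamma^{-1}v-v^2$ is non-increasing in $\gamma$, non-negative for small $\gamma$, and not non-negative for large $\gamma$. Its form is continuous in $\gamma$. This proves all claims but the last.

Fix a small $\delta>0$, and $R$ such that $\big||x|v(x)-1\big|\le\delta$ for $|x|\ge R$. We apply Dirichlet-Neumann bracketing to $T(-m)$ with the shells $2^k<|x|<2^{k+1}$. If $R\le2^k\le\delta\gamma/m$, then on this shell
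\[
 2m\gamma v-\gamma^2v^2=-(1+O(\delta))\,\gamma^2|x|^{-2}.
\]
By scaling and Weyl's law on $1<|x|<2$, each such shell carries $(1+O(\delta)+o(1))\,4\pi c_3\gamma^3\log2$ negative eigenvalues, uniformly in $k$ and for either boundary condition. There are $(1+o(1))\log\gamma/\log2$ such shells. For large $\gamma$ the potential is non-negative on $|x|\ge\gamma/m$. The inner ball and the boundedly many remaining shells contribute $O(\gamma^3)$. Since $4\pi c_3=2/(3\pi)$ and $\delta$ is arbitrary, the claim follows.
\end{proof}

\end{document}
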